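\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand\mpl{M_{\mathrm{Pl}}}
\newcommand\fcpr{f_{\mathrm{CPR}}}
\newcommand\mign{M_{\mathrm{ign}}}
\newcommand\mh{\hat m}
\newcommand\du{\mathrm{d}}
\newcommand\un[1]{\,\mathrm{#1}}
\numberwithin{equation}{section}

\title{White dwarf limits on electrically charged\\ black hole relics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If black hole evaporation stops near the Planck scale, the relics may carry electric charge. Terrestrial searches limit such objects to a fraction $\fcpr\lesssim2\times10^{-5}(M/\mpl)$ of dark matter at best. We show that a white dwarf captures charged relics and drives oppositely charged pairs to merge, long before the captured population is self-gravitating. The merged black hole evaporates and can ignite the star. With the ignition criterion now standard in the literature, the survival of massive carbon-oxygen white dwarfs requires $\fcpr\lesssim2\times10^{-20}$ at $M=\mpl$, and $\fcpr\lesssim2\times10^{-21}(M/\mpl)^2$ for $3\leq M/\mpl\leq10^4$. This is an improvement of twelve to fifteen orders of magnitude. The standard criterion neglects the formation time of Planck-energy jets. We estimate this effect and find that the limit is unchanged above a threshold of $40$--$230\,\mpl$. Below that threshold, it is conditional on the standard criterion.
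\end{abstract}

\section{Introduction}

Primordial black holes (PBHs) lighter than about $10^9\un{g}$ evaporate before nucleosynthesis, and may leave almost no trace. The situation changes if evaporation stops near the Planck mass, since every such black hole then leaves a relic that contributes to dark matter \cite{MacGibbon}. Lehmann, Johnson, Profumo and Schwemberger \cite{Lehmann} argued that half or more of these relics could be left with a few units of electric charge. They called them charged Planck-scale relics (CPRs) and showed that they would register in particle detectors.

The reach of such detectors is set by the small flux of CPRs. For relics of mass $M\equiv\mh\mpl$ making up a fraction $\fcpr$ of dark matter, the flux is $0.23\,\fcpr/\mh$ per square meter per year. Ref.~\cite{Lehmann} recast the MACRO monopole search \cite{MACRO} and a search for tracks in ancient mica \cite{Ghosh}. If both were fully efficient for CPRs, then
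\begin{equation}
\label{eq:old}
\fcpr\lesssim4\times10^{-3}\,\mh\quad\text{(MACRO)},\qquad
\fcpr\lesssim2\times10^{-5}\,\mh\quad\text{(mica)}.
\end{equation}
To our knowledge these are still the best observational limits \cite{ProfumoReview}. The recent NOvA flux limit \cite{NOvA} is weaker than that of MACRO, and proposed searches for charged relics stopped in the Earth end near $10^{15}\un{GeV}$ \cite{Ebadi}. A single relic is probably harmless even inside a neutron star \cite{Jusufi}. On the theoretical side, Profumo \cite{ProfumoCharge} has argued that relics discharge except in special circumstances. Whether they do depends on physics at a Planck-sized horizon, so an observational test remains valuable.

Two relics can do what one cannot, because a merger restarts evaporation \cite{Barrau}. A sufficiently concentrated release of energy inside a carbon-oxygen white dwarf causes a supernova \cite{Timmes}, and this has been used to constrain PBHs \cite{GRV}, annihilating dark matter \cite{Graham}, and dark matter that collapses to an evaporating black hole \cite{Acevedo,Janish}.

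Two studies are especially close to ours. Fedderke, Graham and Rajendran \cite{Fedderke} constrained stable charged particles of up to $10^{18}\un{GeV}$, which accumulate into a self-gravitating core and then collapse. That argument does not carry over directly to relics, which radiate their mass away whenever two of them meet. Diamond and Kaplan \cite{Diamond} proposed ignition by the merger of extremal \emph{magnetic} black holes, and found a dark matter fraction below $2\times10^{-13}$ at the lowest masses. We take the idea of merger-triggered ignition from them.

The dynamics of CPRs is different in three ways. Their stopping power is so small that most of them pass through the star. Those that are captured are not separated by the stellar magnetic field, which is what limits the bound of ref.~\cite{Diamond}, but are kept apart by Brownian motion. Finally, friction on a close pair can switch off before the pair merges. We treat each step analytically, and find that between fifty and eight hundred captured relics suffice for a merger. For comparison, the star would capture $4\times10^{22}/\mh^2$ of them if $\fcpr=1$.

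We adopt the scenario of ref.~\cite{Lehmann}. The relics share a mass $M$, retain a sub-extremal charge $Ze$ with $|Z|\geq1$, and occur with both signs equally often. Any heavier black hole, including one formed from two relics, evaporates down to $M$. We consider $1\leq\mh\leq10^4$.

The paper is arranged as follows. Section~\ref{sec:capture} derives the capture rate, and section~\ref{sec:merger} follows the captured relics to their first merger. Section~\ref{sec:ignition} determines when a merger ignites the star. We obtain the limit in section~\ref{sec:limit}, discuss it in section~\ref{sec:discussion}, and conclude in section~\ref{sec:conclusions}. We set $\hbar=c=k_B=1$, $e^2=\alpha$ and $G=\mpl^{-2}$, with $\mpl=1.22\times10^{19}\un{GeV}=2.18\times10^{-5}\un{g}$.

\section{Capture of charged relics}
\label{sec:capture}

\subsection{Choice of star}

Dense stars ignite most easily, but the star must also contain carbon. \emph{Gaia} has revealed a population of white dwarfs, with masses from about $1.08M_\odot$ to above $1.2M_\odot$, whose cooling has stalled for several billion years \cite{Cheng}. Both the luminosity at which they stall and the mechanism that explains the delay point to carbon-oxygen cores \cite{Bedard,OuldRouis}.

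We therefore consider an isolated star with $M_*=1.20M_\odot$, radius $R=4100\un{km}$, and equal masses of carbon and oxygen. The mass-density relation of ref.~\cite{Fedderke} gives a central density $\rho_c=1.22\times10^8\un{g/cm^3}$. The electron Fermi momentum and energy there are $p_F=2.03\un{MeV}$ and $E_F=2.09\un{MeV}$.

We use only the period when the core is a static liquid. Cooling from $3\times10^7\un{K}$ to crystallization near $1.1\times10^7\un{K}$ releases about $7\times10^{47}\un{erg}$ of ionic heat, at a luminosity of order $10^{32}\un{erg/s}$ (see ref.~\cite{Camisassa} for cooling models). We take the exposure time and core temperature to be
\begin{equation}
t_*=10^8\un{yr},\qquad T=3\times10^7\un{K}.
\end{equation}
A lower temperature would speed up mergers.

\subsection{Capture rate}

A relic crosses the star at $v\simeq0.03$--$0.05$, much faster than the ions move. It scatters on ions of charge $Z_i$ and mass $m_i$ with $\du\sigma/\du q^2=4\pi Z^2Z_i^2\alpha^2/(v^2q^4)$, losing energy $q^2/2m_i$ each time. Both species have $m_i=2Z_im_u$, where $m_u$ is the atomic mass unit, so the stopping force is
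\begin{equation}
\label{eq:stopping}
S=\frac{4\pi Z^2\alpha^2\Lambda}{v^2}\sum_i\frac{n_iZ_i^2}{m_i}
=\frac{\pi Z^2\alpha^2\Lambda\,\rho}{m_u^2v^2}.
\end{equation}
The Coulomb logarithm $\Lambda$ runs from the electron screening momentum, $0.2\un{MeV}$, to the inverse nuclear size, about $60\un{MeV}$. This gives $\Lambda\simeq5.7$. We use $\Lambda=4$ and $|Z|=1$, and neglect stopping by electrons.\footnote{Bound electrons are stripped on entry. A relic neutralized by a bound nucleus scatters with a nuclear cross section, which exceeds the Coulomb transport cross section of about $60\un{mb}$.}

Let a relic have speed $u$ at infinity and angular momentum $J$ per unit mass. Since $u\ll v$, its speed inside the star is the local escape speed, and it hits the star if $J^2<J_{\max}^2=2GM_*R$. With radial velocity $v_r=(v^2-J^2/r^2)^{1/2}$, the energy lost in one transit is $\Delta E(J)=2\int\du r\,Sv/v_r$. Exchanging the order of integration and using $\int_0^{rv}J\,\du J/v_r=r^2v$, we find
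\begin{equation}
\label{eq:sumrule}
\int_0^{J_{\max}}\!\!J\,\du J\,\Delta E(J)=\frac1{2\pi}\int\du V\,v^2S=\frac{\alpha^2\Lambda M_*}{2m_u^2}.
\end{equation}
The density profile drops out. The mean loss per transit is $\langle\Delta E\rangle=\alpha^2\Lambda\mpl^2/(2m_u^2R)=8.8\times10^{11}\un{GeV}$.

For the halo we take $\rho_{\mathrm{DM}}=0.3\un{GeV/cm^3}$ and a Maxwellian with most probable speed $v_0=220\un{km/s}$, through which the star moves at $v_0$. The phase-space density averaged over direction is
\begin{equation}
F(u)=F_0\,\mathrm{e}^{-u^2/v_0^2}\,\frac{\sinh(2u/v_0)}{2u/v_0},\qquad
F_0=\frac{\fcpr\rho_{\mathrm{DM}}}{M}\,\frac{\exp(-1)}{\pi^{3/2}v_0^3}.
\end{equation}
It satisfies $F\geq F_0/2$ for $u\leq275\un{km/s}$. This covers all the relics we count, since even a central transit, through about $3\times10^{16}\un{g/cm^2}$, captures only those with $u\lesssim190\,\mh^{-1/2}\un{km/s}$.

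As usual \cite{Press}, the arrival rate is $8\pi^2F\,u\,\du u\,J\,\du J$. We count only relics that leave their first transit with binding energy above $B\equiv\langle\Delta E\rangle/2$, which requires $Mu^2/2<\Delta E(J)-B$. Their rate of capture obeys
\begin{equation}
\label{eq:capture}
C\geq\frac{4\pi^2F_0}{M}\int_0^{J_{\max}}\!\!J\,\du J\,(\Delta E-B)
=\frac{\pi^2\alpha^2\Lambda F_0M_*}{m_u^2M}
=1.3\times10^7\un{s^{-1}}\;\frac{\fcpr}{\mh^2}.
\end{equation}

\subsection{Settling}

The first orbit of such a relic has a semi-major axis below $GM_*M/2B=2.5\times10^{12}\,\mh\un{cm}$ and a period below $P=1.9\times10^6\,\mh^{3/2}\un{s}$. Even for $\mh=10^4$, the Galactic tide changes $J$ by only a few per cent of $J_{\max}$ during this orbit, so the relic returns to the star. This consideration sets the upper end of our mass range.

Each later transit removes at least $B$, so the time spent outside the star is less than $P\sum_kk^{-3/2}=2.6P\lesssim2\times10^5\un{yr}$. Once the orbit lies inside the star, it decays in a time $Mv/S\sim10^4\,\mh\un{s}$. Both times are negligible compared with $t_*$.

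\section{Mergers in the stellar core}
\label{sec:merger}

\subsection{Brownian motion}

Near the center, a relic moves in a harmonic potential with $\omega^2=4\pi G\rho_c/3=34\un{s^{-2}}$. It feels a friction force $-M\gamma\mathbf v$ and the associated thermal noise. Its cyclotron frequency is below $10^{-15}|Z|\un{s^{-1}}$ per gauss, so magnetic fields are irrelevant.

Degenerate electrons give $M\gamma_e=n_ep_F\sigma_{\mathrm{tr}}=(4/3\pi)\alpha^2E_F^2\Lambda_e$ for unit charge, where $\sigma_{\mathrm{tr}}$ is the transport cross section. We take the Coulomb logarithm $\Lambda_e=0.5$ to allow for screening by ions.

Ions give much more friction. In a Coulomb liquid with ion plasma frequency $\omega_p$, ion sphere radius $a$ and coupling parameter $\Gamma$, the diffusion coefficient is $D\simeq2.95\,\omega_pa^2\Gamma^{-4/3}$ \cite{Hansen}. For a trace species it scales as $Z^{-2/3}$ \cite{Hughto}. Here $\Gamma\simeq75$ and $T=m_i\omega_p^2a^2/3\Gamma$, so the Einstein relation gives $M\gamma=T/D\simeq0.13\,m_i\omega_p$ for $Z=1$, with $m_i\omega_p=1.3\times10^{-4}\un{g/s}$. Since this extrapolates in both charge and mass, we adopt only $0.01\,m_i\omega_p$. The two rates are then
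\begin{equation}
\label{eq:gamma}
\gamma=0.06\,\mh^{-1}\un{s^{-1}},\qquad\gamma_e=6\times10^{-6}\,\mh^{-1}\un{s^{-1}}.
\end{equation}

The separation of two relics has reduced mass $\mu=M/2$. In equilibrium it is Gaussian, with width $\sigma$ in each direction, and it fills an effective volume $V=(2\pi)^{3/2}\sigma^3$. The relics attract with potential $-\kappa/r$, where $\kappa=GM^2=\mh^2$, and this attraction exceeds $T$ within a radius $r_c$. The two lengths are
\begin{equation}
\sigma=\sqrt{\frac{T}{\mu\omega^2}}=3.3\times10^{-3}\,\mh^{-1/2}\un{cm},\qquad
r_c=\frac\kappa T=7.6\times10^{-9}\,\mh^2\un{cm}.
\end{equation}
Electric forces are screened beyond about $10^{-10}\un{cm}$, so at $r_c$ the force is purely gravitational. A negative relic may bind a nucleus and acquire a net charge of up to $+7$. Even unscreened, its repulsion from a positive relic is weaker than gravity, because sub-extremality gives $7Z\alpha\leq0.6\,\mh<\mh^2$.

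\subsection{Binary formation}
\label{sec:binary}

Two relics that pass within $r_c$ almost always separate again. Friction removes only a fraction $\gamma r_c\sqrt{\mu/T}\sim2\times10^{-8}\,\mh^{3/2}$ of their energy in one passage. Binding therefore proceeds by slow diffusion in the relative energy $E$. We follow Pitaevskii's treatment of recombination in a gas \cite{Pitaevskii}.

For $r_c\ll\sigma$, orbits with $E\sim-T$ are Keplerian. The phase-space volume below $E$ and the equilibrium distribution of $E$ are
\begin{equation}
\Omega(E)=\frac{8\pi^3}{3}\frac{\mu^{3/2}\kappa^3}{(2|E|)^{3/2}},\qquad
P_{\mathrm{eq}}(E)=\frac{\Omega'(E)\,\mathrm{e}^{-E/T}}{(2\pi\mu T)^{3/2}V}.
\end{equation}
The energy diffusion coefficient is $D_E=\gamma T\langle\mu v^2\rangle=2\gamma T|E|$ by the virial theorem, so $D_E\Omega'=3\gamma T\Omega$. If the two relics have different friction rates, $\gamma$ is their mean.

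The binding rate $\Gamma_2$ is the steady downward current $D_EP_{\mathrm{eq}}\,\partial_E(P/P_{\mathrm{eq}})$, where $P$ is the actual distribution. The ratio $P/P_{\mathrm{eq}}$ equals one at $E=0$ and vanishes as $E\to-\infty$. Integrating between these limits,
\begin{equation}
\frac1{\Gamma_2}=\int_{-\infty}^0\frac{\du E}{D_EP_{\mathrm{eq}}}
=\frac{VT^{1/2}}{\pi^{3/2}\gamma\kappa^3}\int_0^\infty\du\epsilon\,\epsilon^{3/2}\mathrm{e}^{-\epsilon/T}.
\end{equation}
The last integral is $\frac34\sqrt\pi\,T^{5/2}$. The binding rate per pair is thus
\begin{equation}
\label{eq:pair}
\Gamma_2=\gamma\,\frac{4\pi r_c^3}{3V}=1.9\times10^{-19}\,\mh^{13/2}\un{s^{-1}}.
\end{equation}
For $\mh\gtrsim100$, $r_c$ approaches $\sigma$ and the rate saturates near $\gamma$. There we will need only the fact that $\Gamma_2t_*\gg1$.

\subsection{Self-gravitating regime}
\label{sec:selfgrav}

If $\fcpr$ is far above our limit, the relics can become self-gravitating before any pair binds, and eq.~\eqref{eq:pair} no longer applies. We must check that this does not protect the star.

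Consider $N$ relics with a common friction rate. Let $K$, $U$ and $W$ be their kinetic energy, their energy in the stellar potential, and their mutual gravitational energy. Define $Q=\sum M\mathbf r\cdot\mathbf v$ and $I=\sum Mr^2$. Averaged over the noise, the Langevin equations give
\begin{equation}
\dot K+\dot U+\dot W=-2\gamma K+3N\gamma T,\qquad
\dot Q=2K+W-2U-\gamma Q,\qquad\dot I=2Q.
\end{equation}
The combination $\Psi=K+U+W+2\gamma Q+3\gamma^2I+\frac32NT$ therefore satisfies
\begin{equation}
\dot\Psi=2\gamma\Psi-6\gamma U-6\gamma^3I\leq2\gamma\Psi.
\end{equation}
Moreover $W\leq\Psi$, since $K+2\gamma Q+3\gamma^2I=\sum M[\frac12(\mathbf v+2\gamma\mathbf r)^2+\gamma^2r^2]\geq0$. Once $\Psi$ is negative, the mean of $W$ runs to $-\infty$ at least as fast as $\mathrm{e}^{2\gamma t}$.

A thermal cloud has $K+U=3NT$ and $W=-N(N-1)\kappa/(\sqrt{2\pi}\sigma)$. For $\gamma\ll\omega$, it has $\Psi<0$ when $N\gtrsim11\sigma/r_c=5\times10^6\,\mh^{-5/2}$. Such a cloud has no steady state, and its closest pairs shrink on the friction timescale. Self-gravity thus hastens the formation of binaries.

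\subsection{Final approach}
\label{sec:final}

A pair bound by much more than $T$ obeys $\dot E=-\gamma\langle\mu v^2\rangle=2\gamma E$, so its size falls as $\mathrm{e}^{-2\gamma t}$. Below the screening length, however, the two friction forces are no longer independent. In linear response, the power absorbed by the electrons has the form
\begin{equation}
\mathcal P=\int\du^3q\,\eta(q)\,\Bigl|\sum_jZ_j\,(\mathbf q\cdot\mathbf v_j)\,\mathrm{e}^{i\mathbf q\cdot\mathbf x_j}\Bigr|^2,
\end{equation}
where $\eta\geq0$ is normalized so that a single unit charge loses $M\gamma_ev^2$. For a pair with relative velocity $\mathbf v$ and $qr\ll1$, the sum reduces to $(Z_1-Z_2)\,\mathbf q\cdot\mathbf v/2$. The friction rate on the orbit becomes
\begin{equation}
\gamma_{\mathrm{rel}}=\frac{\mathcal P}{\mu v^2}=\frac{(Z_1-Z_2)^2}{2}\,\gamma_e.
\end{equation}

Pairs of equal charge have no dipole moment and can stall, so we count only pairs of opposite sign. For these, $\gamma_{\mathrm{rel}}\geq2\gamma_e$. The friction acts while the orbital frequency is well below $E_F$. At $r\simeq3\times10^{-18}\,\mh^{1/3}\un{cm}$, that frequency reaches $0.2\un{MeV}$, above the electron plasma frequency, and dipole radiation can propagate. The Larmor formula then gives a remaining lifetime $\mpl^2r^3/[4\alpha(Z_1-Z_2)^2]\lesssim4\times10^3\,\mh\un{s}$.

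Fewer than 40 $e$-folds separate $r_c$ from this radius. The whole inspiral thus takes less than $2\times10^6\,\mh\un{s}$, even with no help from the ions. This is shorter than $t_*$ by at least five orders of magnitude, which leaves ample room for corrections from a bound nucleus.

A stalled pair does not shelter later arrivals. In a bound group containing both signs, the smallest subgroup that contains both has oppositely charged components, and so it has a dipole moment. Its orbit shrinks until it merges or the group is rearranged into a more tightly bound one. Any ejected member is stopped by friction and rejoins the cloud. We have not solved this few-body problem in detail, and it leaves an order-one uncertainty in the required number of relics.

\section{Igniting the star}
\label{sec:ignition}

\subsection{Standard criterion}

A flame propagates if a sphere of radius $\lambda_T$ is heated to $T_c\simeq0.5\un{MeV}$ within a diffusion time, of order $10^{-12}\un{s}$ \cite{Timmes,Fedderke}. We use eq.~(20) of ref.~\cite{Fedderke}, which at our density reads
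\begin{equation}
\lambda_T=1.3\times10^{-4}\un{cm}\left(\frac{\rho_c}{2\times10^8\un{g/cm^3}}\right)^{-2}=3.5\times10^{-4}\un{cm}.
\end{equation}
With the ion, electron and photon heat capacities of that reference, and mean mass number $\bar A=13.7$, the energy required is
\begin{equation}
\label{eq:ET}
E_T=\frac{4\pi\lambda_T^3\rho_c}{3m_u}\left(\frac{5T_c}{2\bar A}+\frac{\pi^2E_FT_c^2}{4p_F^2}+\frac{\pi^4T_c^4}{10p_F^3}\right)=6.2\times10^{18}\un{GeV}.
\end{equation}
At the stellar masses for which refs.~\cite{Fedderke,Diamond} quote trigger energies, this expression is two to three times larger than their values. We keep the larger value.

A merger loses about five per cent of its mass to gravitational waves. The product then evaporates from $1.9M$ to $M$ in less than $10^{-28}\un{s}$. We use Schwarzschild emission rates \cite{Page,Webber}, which are only a guide for $\mh\sim1$. In Planck units, a hole of mass $M_h$ radiates a power $(7.4,\,4.1,\,1.7,\,0.19)\times10^{-5}/M_h^2$ into each helicity state of spin $(0,\frac12,1,2)$. The number rates for spins $\frac12$ and $1$ are $(24,\,7.4)\times10^{-5}/M_h$. Summing over the standard model gives a total power $4.4\times10^{-3}/M_h^2$. Quarks and gluons carry $73\%$ of it, and are emitted at a rate $1.9\times10^{-2}/M_h$. Their total energy, number and mean energy are
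\begin{equation}
E_{\mathrm{col}}=0.66M,\qquad N_{\mathrm{jet}}=5.6\,\mh^2,\qquad E_0=1.4\times10^{18}\,\mh^{-1}\un{GeV}.
\end{equation}

The standard treatment \cite{Graham,Acevedo,Fedderke,Diamond} deposits this energy promptly. The hadronic shower length of ref.~\cite{Graham} is $\ln(E_0/10\un{MeV})/(n_i\times100\un{mb})\simeq10^{-4}\un{cm}$, which is less than $\lambda_T$. One merger then ignites the star if $E_{\mathrm{col}}>E_T$, that is, if $M$ exceeds
\begin{equation}
\label{eq:prompt}
\mign\simeq0.8\,\mpl\qquad\text{(standard criterion)}.
\end{equation}

\subsection{Effect of formation times}
\label{sec:formation}

There is reason to doubt prompt deposition at these energies. Radiation from a very energetic parton takes a long time to form, and successive collisions act coherently on it. Ref.~\cite{Graham} includes this Landau-Pomeranchuk-Migdal effect for electromagnetic showers, but not for quarks and gluons. We now estimate how much energy remains within $\lambda_T$ when it is included. The estimate has only leading-logarithmic accuracy.

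A gluon of energy $E$ that crosses a length $L$ of matter transfers an energy $E(1-\mathrm{e}^{-E_c/E})$ to soft quanta \cite{BIM}, where
\begin{equation}
E_c=\pi\left(\frac{3\alpha_s}{\pi}\right)^2\hat qL^2,\qquad
\hat q=\frac{3\pi^2\alpha_s}{2}\,\frac{\rho_c}{m_u}\,xG.
\end{equation}
Here $\hat q$ is the transport coefficient \cite{BDMPS} and $xG$ is the gluon distribution of a nucleon. With $L=\lambda_T$ and $\alpha_s=0.12$,
\begin{equation}
E_c=1.3\times10^{14}\un{GeV}\left(\frac{xG}{10^4}\right),\qquad
k\equiv(\hat qE_c)^{1/4}=190\un{GeV}\left(\frac{xG}{10^4}\right)^{1/2},
\end{equation}
where $k$ is the transverse momentum acquired during formation. The relevant momentum fraction is $x\sim1/(m_u\lambda_T)\sim10^{-10}$. At these scales $xG$ is of order one to a few hundred at $x=10^{-5}$, and continued growth as $x^{-0.3}$ gives about $10^4$. We consider both $xG=10^4$ and $xG=10^2$. The latter assumes no growth at all beyond the measured range.

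Before the medium acts, each primary showers as it would in vacuum, down to an angle of about $k/E_c$ \cite{Caucal}. The corresponding evolution variable is
\begin{equation}
\tau=\int\frac{\alpha_s}{2\pi}\,\du\ln\theta^2=\frac27\ln\frac{\alpha_s(kE_0/E_c)}{\alpha_s(E_0)},
\end{equation}
with $1/\alpha_s(p)=8.5+(7/2\pi)\ln(p/m_Z)$. Evaluating the coupling at the largest available scale, $E_0\theta$, underestimates the radiation. For a quark jet, the $s$th moment of the gluon energy fractions is approximately $\frac49\exp[(6/s-5.7)\tau]$ at small $s$ \cite{DKMT}. Inverting the Mellin transform gives the number of gluons above $E_c$,
\begin{equation}
N_g\simeq\frac49\,\mathrm{e}^{-5.7\tau}\,I_0\!\left(2\sqrt{6\tau\ell}\right),\qquad\ell=\ln\frac{E_0}{E_c},
\end{equation}
where $I_0$ is a modified Bessel function. Each of these gluons deposits at least $0.63E_c$. Discarding the quarks and all softer gluons, the local deposit is
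\begin{equation}
E_{\mathrm{dep}}\simeq0.63\,N_{\mathrm{jet}}N_gE_c.
\end{equation}
It grows roughly as $M^2$, since a heavier black hole emits more quanta, each of lower energy.

For $xG=10^4$, we find $E_{\mathrm{dep}}=E_T$ at $\mh\simeq43$, where $\tau=0.31$, $\ell=5.5$ and $N_g=7.4$. For $xG=10^2$, equality holds at $\mh\simeq230$, where $\tau=0.29$, $\ell=8.5$ and $N_g=26$. Thus
\begin{equation}
\label{eq:delayed}
\mign\simeq(40\text{--}230)\,\mpl\qquad\text{(with formation times)}.
\end{equation}
As an extreme case, we may take $xG=10^2$, ignore the vacuum shower, and let each primary deposit $\frac49E_c$. The threshold is then $1.4\times10^3\mpl$, which is still inside our mass range.

\section{Constraints and future prospects}
\label{sec:limit}

\subsection{Limit on the relic abundance}

For $M>\mign$, the star survives only if no oppositely charged pair binds. We count captures during the first half of $t_*$ and binding during the second half. The numbers $N_\pm$ of relics of each sign are independent Poisson variables with mean $\nu=Ct_*/4$. The survival probability then satisfies
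\begin{equation}
P_{\mathrm{surv}}\leq\left\langle\mathrm{e}^{-gN_+N_-}\right\rangle,\qquad
g=\tfrac12\Gamma_2t_*=3.0\times10^{-4}\,\mh^{13/2}.
\end{equation}
Since $\langle2^{-N_\pm}\rangle=\mathrm{e}^{-\nu/2}$, Markov's inequality bounds the probability that $N_\pm<n$ by $2^{n-1}\mathrm{e}^{-\nu/2}$. For every positive integer $n$, it follows that
\begin{equation}
\label{eq:survival}
P_{\mathrm{surv}}\leq\mathrm{e}^{-gn^2}+2^n\mathrm{e}^{-\nu/2}.
\end{equation}
Choose $n=\lceil\sqrt{5.3/g}\,\rceil$. The first term is then below $0.005$, and so is the second if $\nu\geq12+3.2/\sqrt g$. The star is therefore destroyed with probability above $99\%$ once
\begin{equation}
Ct_*\geq50+750\,\mh^{-13/4}.
\end{equation}
Equation~\eqref{eq:capture} gives $Ct_*\geq4.0\times10^{22}\fcpr/\mh^2$, and we arrive at our main result:
\begin{equation}
\label{eq:main}
\boxed{\;\fcpr\lesssim1.3\times10^{-21}\left(\mh^2+15\,\mh^{-5/4}\right),\qquad\max(\mpl,\mign)\leq M\leq10^4\mpl.\;}
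\end{equation}
Table~\ref{tab:limits} compares this with eq.~\eqref{eq:old}. The observed stars cannot be lucky survivors of a much larger abundance: at ten times the limit, eq.~\eqref{eq:survival} with $n=\lceil\sqrt{40/g}\,\rceil$ gives $P_{\mathrm{surv}}<10^{-15}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|l|}
\hline
$M/\mpl$ & MACRO & Mica & This work & Strictest ignition criterion met\\\hline
$1$ & $4\times10^{-3}$ & $2\times10^{-5}$ & $2\times10^{-20}$ & standard\\
$10$ & $4\times10^{-2}$ & $2\times10^{-4}$ & $1\times10^{-19}$ & standard\\
$50$ & $0.2$ & $1\times10^{-3}$ & $3\times10^{-18}$ & formation times, $xG=10^4$\\
$300$ & none & $6\times10^{-3}$ & $1\times10^{-16}$ & formation times, $xG=10^2$\\
$10^4$ & none & $0.2$ & $1\times10^{-13}$ & as above, no vacuum shower\\\hline
\end{tabular}
\caption{Upper limits on $\fcpr$. The MACRO and mica limits follow ref.~\cite{Lehmann} and assume unit efficiency.}
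\label{tab:limits}
\end{table}

\subsection{Denser stars}

The best way to improve this result is to lower $\mign$. White dwarfs above $1.3M_\odot$ are known \cite{Kilic}, although their core composition is not. A carbon-oxygen star of $1.35M_\odot$ would have $\rho_c=8.4\times10^8\un{g/cm^3}$ and $\lambda_T=7\times10^{-5}\un{cm}$ \cite{Fedderke}, so that $E_T=2\times10^{17}\un{GeV}$. The standard threshold would fall to $0.03\mpl$, and the range in eq.~\eqref{eq:delayed} would fall to $(8\text{--}55)\mpl$. Establishing the composition of one such star would thus bring the stricter criterion substantially closer to the Planck mass.

\section{Discussion}
\label{sec:discussion}

The strength of the limit is insensitive to most of our inputs. It scales linearly with the inverse capture rate, and depends on the friction only as $\gamma^{-1/2}$. If ionic friction were absent altogether, the limit at $\mpl$ would weaken to $2\times10^{-18}$, and it would be essentially unchanged for $\mh\gtrsim20$. If we discarded section~\ref{sec:binary} and waited for self-gravity, it would still be about $10^{-16}$ at $\mpl$. Charges larger than $e$ increase both capture and friction.

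The mass range is less secure. The trigger energy is known only to an order of magnitude, and depends steeply on the stellar mass: eq.~\eqref{eq:prompt} becomes $11\mpl$ for a star of $1.14M_\odot$ and $0.2\mpl$ for one of $1.23M_\odot$. More importantly, our estimate of formation times suggests that the standard criterion is optimistic for Planck-energy quanta. For $M$ below the threshold in eq.~\eqref{eq:delayed}, we have therefore not established ignition independently of that criterion. There our limit has the same standing as the Planck-mass end of the bounds in refs.~\cite{Graham,Diamond}, and terrestrial searches remain a useful independent test. A simulation of the parton cascade coupled to the flame would settle the question.

Where it applies, the limit reaches cosmologies that the searches in eq.~\eqref{eq:old} do not. Suppose that PBHs of mass $M_i$ once dominated the universe and reheated it to a temperature $T_{\mathrm{ev}}$. The number of relics per unit entropy is then $3T_{\mathrm{ev}}/4M_i$, while the dark matter mass per unit entropy is $0.44\un{eV}$. Nucleosynthesis requires $T_{\mathrm{ev}}\gtrsim4\un{MeV}$ and $M_i\lesssim10^9\un{g}$. Without later entropy production, relics must make up at least $1.5\times10^{-7}\,\mh$ of dark matter. This is a hundred times below the mica limit, but far above eq.~\eqref{eq:main}. Any such era is excluded unless the charged fraction of the relics is below about $10^{-13}$ at $\mh=1$, or $10^{-10}$ at $\mh=10^4$. The estimate of ref.~\cite{Lehmann} for this fraction is one half or more.

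\section{Conclusions}
\label{sec:conclusions}

A white dwarf gathers charged black hole relics from the halo and confines them to a region less than a tenth of a millimeter across. We have derived the rates of capture and binary formation, and shown that oppositely charged pairs go on to merge. Fewer than a thousand relics are needed.

If one merger ignites the star, the resulting limit, eq.~\eqref{eq:main}, is twelve to fifteen orders of magnitude stronger than the best terrestrial one. With the standard ignition criterion it holds from $\mpl$ to $10^4\mpl$. With formation times included, we estimate that it holds above $40$--$230\,\mpl$. In the range where it applies, relics can be the dark matter only if essentially all of them are neutral.

\end{document}
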